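\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{{\cal E}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact Ground States of a Buckling Colloid Crystal Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero temperature structure of a layer of repelling particles between two soft walls is determined on both sides of the buckling transition. The thermodynamic potential is minimized over all three dimensional arrangements that are periodic along the walls, with any cell and any number of particles, so that strains, defects, stripes and multilayers all compete. For the Yukawa particles and exponential walls of Chou and Nelson, with strong screening, we prove that the flat triangular layer is the unique ground state exactly until its zone corner phonon softens. It then buckles continuously into a $\sqrt3\times\sqrt3$ crystal. This crystal has two sublayers, not the three predicted by the original Landau theory. A similar result holds near threshold for every screened, singular, completely monotone repulsion when the walls are steep. For these interactions the first instability is never at the zone edge. With purely harmonic walls, by contrast, continuous buckling can be preempted. Diffraction signatures are discussed.
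\end{abstract}
\maketitle

\section{Introduction}

Charged colloidal spheres held between two plates pass from a triangular monolayer to a square bilayer as the gap is widened \cite{PSP,VWM}. Chou and Nelson \cite{CN} studied the first step of this process by expanding the thermodynamic potential about the flat crystal. They found soft modes at either the corners or the edges of the Brillouin zone, leading to $\sqrt3\times\sqrt3$, $2\times1$ or $2\times2$ corrugations. They concluded that a continuous transition is allowed, and that its type is sensitive to the microscopic parameters.

Such an expansion cannot tell whether the instability is reached in equilibrium, since a quite different structure may take over first. Later work addressed this by comparing trial lattices numerically. Dubin \cite{Dubin} found a narrow three-plane phase for Coulomb particles in a harmonic trap, and O\u{g}uz, Messina and L\"owen \cite{OML} found one for macroions in a slit. Podolsky {\it et al.} \cite{PSMF} developed its fluctuation theory. They assumed, on the basis of numerical evidence, that buckling precedes any in-plane rearrangement. Hard spheres between hard plates pose a different, purely geometric problem, whose solutions are stripes and zigzags \cite{Molnar,SL,Han}.

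For soft interactions, proofs of crystallization into the triangular lattice concern particles held strictly in a plane. Theil \cite{Theil} treated narrow potential wells. A recent computer assisted proof \cite{OAI} shows that the triangular lattice minimizes every Gaussian energy at fixed density, and Faulhuber and Petersen \cite{FP} added uniqueness. Muratov and Simon \cite{MS} announced minimality and rigidity estimates for planar Coulomb charges. These results do not apply once particles can leave the plane. To our knowledge, neither the equilibrium buckling threshold of a soft layer nor its buckled ground state has been established before.

In this paper we obtain both, without assuming a lattice. The main difficulty is that the energy which selects the buckled pattern is of sixth order in an amplitude that vanishes at threshold. Every error in the argument must therefore vanish identically on the states that compete at this order.

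In the next section we define the model and state the result. The soft mode is located in Section III, with all neighbors included. Section IV treats states with three sublattices, and Section V shows that no other configuration can compete. Experimental consequences follow in Section VI. Two geometric estimates are derived in the Appendices.

\section{Model Free Energy}

\subsection{Interactions}

Particle $i$ has in-plane position ${\bf x}_i\in\mathbb R^2$ and height $f_i\in\mathbb R$. A configuration is any arrangement that is periodic in the plane, with $N$ particles in a cell of any shape and area $A$. In contact with a reservoir, the ground state minimizes $\Omega/A$, where per cell
\begin{equation}
\Omega=E-\mu N,\qquad E=\sum_{\rm pairs}U(|\vec r_i-\vec r_j|)+\sum_iV(f_i).
\end{equation}
We take the pair potential to be completely monotone in the squared distance,
\begin{equation}
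U(\rho)=\Phi(\rho^2),\qquad \Phi(s)=\int_0^\infty e^{-\alpha s}\,d\nu(\alpha),\qquad \nu\ge0. \label{CM}
\end{equation}
We also require that $U$ diverge as $\rho\to0$ and decay faster than every power as $\rho\to\infty$. The divergence forces $\nu$ to have unbounded support. The Yukawa potential $U_0e^{-\kappa\rho}/\rho$ qualifies for every $\kappa>0$, with $d\nu=U_0(\pi\alpha)^{-1/2}e^{-\kappa^2/4\alpha}d\alpha$.

The wall potential has curvature $r$ at its minimum and varies on a length $b$,
\begin{equation}
V(f)=rb^2W(f/b),\qquad W(y)=\tfrac12y^2+u_0y^4+v_0y^6+\dots
\end{equation}
Here $W$ is even and real analytic, $W(y)\ge y^2/2+cy^4$ for some $c>0$, and $v_0\ne8u_0^2$. The exponential walls $V_0e^{-\kappa(h/2-f)}+V_0e^{-\kappa(h/2+f)}$ of Ref.~\cite{CN}, at plate separation $h$, correspond to
\begin{equation}
W=\cosh y-1,\qquad b=1/\kappa,\qquad r=2V_0\kappa^2e^{-\kappa h/2}, \label{cosh}
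\end{equation}
after a constant is absorbed into $\mu$.

\subsection{Ground states}

Let $\Lambda$ be the triangular lattice spanned by unit vectors ${\bf a}_1,{\bf a}_2$ at $60^\circ$. Its $\sqrt3\times\sqrt3$ sublattice $\Lambda'$ has three cosets, which we call colors. Put $\chi_\lambda=0$ for $\lambda\in\Lambda'$ and $\chi_\lambda=1$ otherwise. A {\it three-sublattice state} projects onto a congruent copy of $a\Lambda$ and has heights $f_1,f_2,f_3$ on the three colors. Its area per particle is $A_0=\sqrt3a^2/2$, and its energy per particle is
\begin{equation}
\E=\frac13\sum_{j=1}^3V(f_j)+\frac16\sum_{\lambda\ne0}\sum_{j=1}^3\Phi\big(a^2|\lambda|^2+\chi_\lambda(f_j-f_{j+1})^2\big), \label{E3}
\end{equation}
with cyclic $j$. We write $\E_0$ for the flat value and $\E_*$ for the minimum over the heights.

As in Ref.~\cite{CN}, we label the reservoir by the lattice constant it produces. Given $a$, we set
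\begin{equation}
P=-\partial\E/\partial A_0>0,\qquad \mu=\E_*+PA_0,
\end{equation}
evaluated at the minimizing heights. Finally, let
\begin{equation}
w_\lambda=-2\Phi'(a^2|\lambda|^2),\qquad r_c=\frac32\sum_{\lambda\ne0}\chi_\lambda w_\lambda,\qquad \tau=1-\frac r{r_c}. \label{rc}
\end{equation}
The $w_\lambda$ are the couplings $-K_1^{(n)}$ of Ref.~\cite{CN}.

We consider two regimes.
\begin{itemize}
\item[(A)] {\it Steep walls.} Any $U$, $W$ and $a$ as above are fixed, and $\tau\le\tau_0$, $b\le b_0$. The positive constants $\tau_0,b_0$ depend only on $U,W,a$.
\item[(B)] {\it The Chou--Nelson model with strong screening.} $U$ is the Yukawa potential and the walls are (\ref{cosh}), with the same $\kappa$. Any $\tau_1<1$ is fixed, $\tau\le\tau_1$, and $\kappa a$ exceeds a constant depending only on $\tau_1$.
\end{itemize}

\noindent{\bf Main result.} {\it In either regime the following hold.}
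\begin{itemize}
\item[(i)] {\it Every configuration obeys $\Omega/A\ge-P$. Equality holds exactly for the three-sublattice states of spacing $a$ whose heights minimize $\E$.}
\item[(ii)] {\it For $r\ge r_c$ the only minimizer of $\E$ is flat.}
\item[(iii)] {\it For $r<r_c$ there are six minimizers, related by symmetry, with an amplitude vanishing as $(r_c-r)^{1/2}$. Two of the three heights coincide if $v_0<8u_0^2$, which includes regime (B). The heights are $(f,0,-f)$ if $v_0>8u_0^2$.}
\end{itemize}
Setting $A=NA_0$ in (i) shows that the same states are the only energy minimizers at fixed density.

\subsection{Units and basic bounds}

Raising $r$ above $r_c$ raises the energy of every state that is not flat and leaves flat states unchanged. It therefore suffices to treat $\tau\ge0$. We choose units with $a=1$ and $w_\lambda=1$ for nearest neighbors.

The two regimes are handled together through a steepness parameter $\gamma$. In (B) we put $\gamma=\kappa/4$. In (A), $\gamma$ is a fixed large number, chosen in Section V\,C, such that $\nu([\gamma,4\gamma])>0$. Positive constants $c,C$ may depend on $U$ and $W$ in (A), and on $\tau_1$ in (B). They never depend on the configuration. The symbol $o(1)$ refers to $b\to0$ in (A) and to $\kappa\to\infty$ in (B).

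In both regimes $9\le r_c\le C$, $\gamma b^2=o(1)$, and
\begin{equation}
\int_\gamma^{4\gamma}e^{-\alpha}d\nu\ge\frac c\gamma,\qquad
|\Phi^{(n)}(s)|\le\gamma^{n-1}k_\lambda\quad\mbox{for }\big|s-|\lambda|^2\big|\le\frac2\gamma,\ \ 0\le n\le3. \label{std}
\end{equation}
Here $k_\lambda$ is a fixed sequence decaying faster than every power, and $s$ may be complex. In (A) these bounds follow at once from (\ref{CM}). In (B) they follow from
\begin{equation}
\Phi(\rho^2)=\frac{e^{-\kappa(\rho-1)}}{(1+\kappa)\rho},\qquad
e^{-\alpha}d\nu=\frac{e^{-(\alpha-\kappa/2)^2/\alpha}}{(1+\kappa)\sqrt{\pi\alpha}}\,d\alpha. \label{yuk}
\end{equation}
The last measure has mass $1/(1+\kappa)$, and its part outside $[\kappa/4,\kappa]$ is exponentially small.

\section{Stability Analysis}

A height wave of wavevector ${\bf k}$ on the flat lattice has stiffness
\begin{equation}
r-\sum_{\lambda\neq0} w_\lambda(1-\cos{\bf k}\cdot\lambda)=r-r_c+\omega({\bf k}),\qquad
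\omega({\bf k})=\sum_{\lambda\neq0} w_\lambda(\cos{\bf k}\cdot\lambda-\cos{\bf k}_0\cdot\lambda),
\end{equation}
where ${\bf k}_0$ is a zone corner. The nearest neighbors contribute
$S({\bf k})=|1+e^{i{\bf k}\cdot{\bf a}_1}+e^{i{\bf k}\cdot{\bf a}_2}|^2$
to $\omega$. This function vanishes only at the corners, where its Hessian is positive definite. The contribution of any other shell also vanishes at the corners, and so does its gradient, by threefold symmetry. A shell of radius $\rho$ thus contributes at most $C\rho^3w_\lambda S({\bf k})$ in magnitude.

Baernstein \cite{Baernstein} proved that the heat kernel of the hexagonal torus,
$\Theta_\alpha({\bf k})=\sum_{\lambda\in\Lambda} e^{-\alpha|\lambda|^2}\cos{\bf k}\cdot\lambda$,
is smallest at the zone corners for every $\alpha>0$. B\'etermin and Kn\"upfer \cite{BK} used this to optimize charges on a rigid triangular lattice, which is essentially the same Fourier problem. For large $\alpha$, the shell estimate strengthens the inequality to $\Theta_\alpha({\bf k})-\Theta_\alpha({\bf k}_0)\ge e^{-\alpha}S({\bf k})/2$. Integrating against $2\alpha\,d\nu(\alpha)$, whose support is unbounded, gives
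\begin{equation}
\omega({\bf k})\ge c_1r_cS({\bf k}),\qquad 0<c_1\le\tfrac1{10}. \label{soft}
\end{equation}
In (B) the shell estimate alone gives $\omega/(r_cS)\to1/9$ uniformly, and we take $c_1=1/10$.

The first instability is therefore at the corner, at $r=r_c$, for every potential in our class and with no restriction on $\kappa a$ or $b$. The edge instability of Ref.~\cite{CN} was obtained by keeping two shells, when $|K_1^{(2)}/K_1|>1/8$. A weakly screened Yukawa potential meets this criterion, the ratio being close to $3^{-3/2}$. For that potential the edge instability is an effect of the truncation.

\section{Landau Theory of the Three-Sublattice States}

Write $f_j=by_j$, with $y_j=m+{\rm Re}(\psi e^{2\pi ij/3})$ and $\psi=|\psi|e^{i\phi}$. Then (\ref{E3}) becomes
\begin{equation}
\hat\E\equiv\frac{\E-\E_0}{r_cb^2}=\frac{1-\tau}3\sum_jW(y_j)-\frac{|\psi|^2}4+{\cal N}(\psi). \label{Ehat}
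\end{equation}
The function ${\cal N}$ collects the pair terms of fourth and higher order. It is nonnegative because $\Phi$ is convex. By (\ref{std}), it is analytic and $O(\gamma b^2)$ on bounded complex sets.

We also need the change in stress caused by buckling,
\begin{equation}
p=\frac{\partial(\E-\E_0)}{\partial a^2}=\frac16\sum_{\lambda\neq0}\sum_j\chi_\lambda|\lambda|^2\big[\Phi'(|\lambda|^2+(f_j-f_{j+1})^2)-\Phi'(|\lambda|^2)\big]. \label{p}
\end{equation}
It obeys $0\le p\le C\gamma b^2|\psi|^2$. Its value at the minimizers is denoted $p_*$.

\subsection{Near threshold}

For small $\psi$, the equation $\partial\hat\E/\partial m=0$ has an analytic solution depending only on $W$,
\begin{equation}
m=\beta_0(\psi)=-u_0|\psi|^3\cos3\phi+O(|\psi|^5).
\end{equation}
This follows from
$\frac13\sum_jy_j^4=m^4+3m^2|\psi|^2+m|\psi|^3\cos3\phi+\frac38|\psi|^4$.
The same coupling to the uniform mode is familiar in three-sublattice magnets \cite{Damle}.

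The function $L(\psi)=\hat\E(\beta_0,\psi)$ is analytic near zero, with uniform bounds. It is invariant under $\psi\to e^{i\pi/3}\psi$ and $\psi\to\bar\psi$. With $I=|\psi|^2$ and $t=\cos6\phi$, its Taylor series therefore has the form $L_0(I)+I^3L_1(I,t)$, where $L_0$ and $L_1$ have bounded derivatives. The average of $\cos^6(\phi+2\pi j/3)$ over $j$ is $(10+t)/32$, so
\begin{equation}
L=-\frac\tau4I+(1-\tau)\Big[\frac{3u_0}8+o(1)\Big]I^2+(1-\tau)\Big[\frac{v_0-8u_0^2}{32}+o(1)\Big]I^3t+{\rm const}\cdot I^3+O(I^4). \label{L}
\end{equation}
For small $I$ the minimum over $t$ is at $t_*=-{\rm sign}(v_0-8u_0^2)$, and $L(I,t_*)$ is uniformly convex in $I$. Hence, for small $I$ and $\tau$,
\begin{equation}
L-L_*\ge c\big[(I-I_*)^2+I^3|t-t_*|\big],\qquad I_*=\frac{\tau}{3u_0}\big[1+O(\tau)+o(1)\big], \label{Lgap}
\end{equation}
where $L_*=L(I_*,t_*)\le0$. When $t_*=1$, two heights coincide. When $t_*=-1$, symmetry gives $\beta_0=0$ and the heights are $(f,0,-f)$.

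We need a global and somewhat stronger form of (\ref{Lgap}). Fix a small number $\ell$. Let $\beta(\psi)$ be $\beta_0$ times a smooth radial cutoff, equal to one for $|\psi|\le\ell$ and zero for $|\psi|\ge2\ell$. Then $b\beta$ is a symmetric function of $f_1,f_2,f_3$ with Lipschitz constant at most $\eta=C\ell^2$, and $\beta^2\le C\ell^2|\psi|^4$. With $\bar f=(f_1+f_2+f_3)/3$, define
\begin{equation}
X=\E-\E_0-r_cb^2L_*-\tfrac12(1-c_1)r_c(\bar f-b\beta)^2. \label{X}
\end{equation}
We take $\ell$ small, and then $\tau\le\tau_0\ll\ell^2$.

Suppose first that $|m|,|\psi|\le\ell$. The second $m$ derivative of $X/r_cb^2$ is $c_1-\tau+O(\ell^2)>0$, and the first vanishes at $m=\beta$. Thus $X\ge r_cb^2(L-L_*)$, with equality only at $m=\beta$.

Otherwise $|y|^2\equiv m^2+|\psi|^2\ge\ell^2$. Completing the square in $m$ and using the lower bound on $W$ gives
\begin{equation}
X/r_cb^2\ge c|y|^4-C\beta^2-\tau|\psi|^2/4\ge c|y|^4/2. \label{outer}
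\end{equation}
So $X\ge0$ everywhere, $\E_*=\E_0+r_cb^2L_*$, and $X$ vanishes only at the minimizers of $\E$. This proves (ii), and (iii) for $\tau\le\tau_0$.

The function $p/\gamma b^2$ has the same symmetry and analyticity as $L$. In the first region, therefore, $|p-p_*|\le C\gamma b^2(|I-I_*|+I^3|t-t_*|)$. In the second, $|p-p_*|\le C\gamma b^2|y|^2$. Comparison with (\ref{Lgap}) and (\ref{outer}) yields
\begin{equation}
(p-p_*)^2\le C\gamma^2\epsilon^2X \label{pX}
\end{equation}
for any $\epsilon\ge b$.

\subsection{Finite amplitude between exponential walls}

Now take regime (B) with $\tau_0\le\tau\le\tau_1$, and omit ${\cal N}$ at first. Put $d_j=y_j-y_{j+1}$. The energy is strictly convex in $m$, and its minimum over $m$ is
\begin{equation}
(1-\tau)\Big[\tfrac13\big(3+2\textstyle\sum_j\cosh d_j\big)^{1/2}-1\Big]-\tfrac1{18}\sum_jd_j^2. \label{red}
\end{equation}
Since $\sum_jd_j=0$, the power sums $\pi_n=\sum_jd_j^n$ obey $\pi_n=\frac12\pi_2\pi_{n-2}+d_1d_2d_3\,\pi_{n-3}$. The even ones are thus polynomials in $\pi_2$ and $(d_1d_2d_3)^2$ with nonnegative coefficients, and $\pi_6$ contains $3(d_1d_2d_3)^2$. At fixed $|\psi|>0$, it follows that (\ref{red}) is smallest exactly when one $d_j$ vanishes, and that this minimum is nondegenerate in $\phi$.

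For differences $(d,-d,0)$, stationarity in $d^2$ requires
\begin{equation}
\frac r{r_c}=\frac{d\sqrt{5+4\cosh d}}{3\sinh d}. \label{step}
\end{equation}
The right side falls from 1 to 0, because its logarithmic derivative is
\begin{equation}
\frac1d+\frac{2\sinh d}{5+4\cosh d}-\coth d<\frac1d+\frac12\tanh\frac d2-\coth d=\frac1d-\frac12\coth\frac d2<0.
\end{equation}
Hence there is a single nondegenerate minimum at $d>0$. The six minimizers are the permutations of $\pm(y_+,-y_-,-y_-)$, where $y_++y_-=d$ and $\sinh y_+=2\sinh y_-$. Since $y_+>y_->0$, no two of them agree in two entries.

The term ${\cal N}$ is nonnegative, has the same symmetries, and is $o(1)$ with its derivatives on bounded sets. Restoring it leaves six nondegenerate minimizers, close to these, each with two equal heights. This completes (iii). In this range we define $X$ differently, and find
\begin{equation}
X\equiv\tfrac12(\E-\E_*)\ge c\,{\rm dist}^2, \label{Xfar}
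\end{equation}
where dist is the distance from $(f_1,f_2,f_3)$ to the nearest minimizer. On the cube $|f_j|\le\epsilon$ we have $|\nabla p|\le C\gamma\epsilon$. So (\ref{pX}) holds again on any such cube containing the minimizers.

\section{Reduction of the Free Energy to Three-Sublattice States}

We now prove (i). Put $Y=A/A_0-N$ and $\E_0'=\partial\E_0/\partial a^2$. The quantity to be bounded is
\begin{equation}
\Omega+PA=E-N\E_*-Y(\E_0'+p_*). \label{H}
\end{equation}

\subsection{Removal of costly particles}

All terms of $E$ are nonnegative. If a particle has $V>\mu$, or belongs to a pair with $U>\mu$, deleting it with its periodic images strictly lowers $\Omega$. The empty configuration has $\Omega+PA>0$. It is therefore enough to treat nonempty configurations with no such particle.

Since $\mu\le\E_0-\E_0'\le C$, these configurations have $|f_i|\le\epsilon$, where $\epsilon=Cb^{1/2}$ in (A) and $\epsilon=C\kappa^{-1}\ln\kappa$ in (B). In both cases
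\begin{equation}
b\ll\epsilon,\qquad\gamma\epsilon^2=o(1).
\end{equation}
The bound $U\le\mu$ then keeps the projections ${\bf x}_i$ at least a distance $\rho_0>0$ apart. In (A), $\rho_0$ depends only on $U$. In (B) we may take $\rho_0=1/2$.

\subsection{Local lattice labels}

There may be no global lattice, so we introduce local labels, following an idea of Theil \cite{Theil}. The constants in this subsection and in the Appendices depend on $\rho_0$ only, and not on $\gamma$.

Join two projected particles by a {\it bond} if their Voronoi cells share a side. Let ${\cal A}_i$ be the area of cell $i$ in units of $A_0$. For the bonds at site $i$, let $\sigma_j$ be the squared lengths minus one, and let $\vartheta_j$ be the successive angles minus $\pi/3$. The site is {\it good} if it has six bonds and all $|\sigma_j|,|\vartheta_j|\le\eta_0$, a small absolute constant. We measure the disorder by $D=\sum_i\delta_i$, summed over a cell, where
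\begin{equation}
\delta_i=\begin{cases}\sum_j\big[\min(\gamma^2\sigma_j^2,\gamma|\sigma_j|)+\gamma\vartheta_j^2\big]&\mbox{if $i$ is good},\\ \gamma(1+{\cal A}_i)&\mbox{otherwise}.\end{cases}
\end{equation}
Thus $D=0$ exactly when the projections form a congruent copy of $\Lambda$.

For $R\ge1$, call a site {\it $R$-regular} if the $\delta_j$ within distance $4R$ of it add up to at most $c_0R^{-6}$, with $c_0$ a small absolute constant. A disk of radius $4R$ holds at most $CR^2$ sites. Hence at most $CR^8D$ sites per cell fail to be $R$-regular.

Near an $R$-regular site all Voronoi cells are almost regular hexagons, so the bonds form a triangulation with six triangles at each vertex. Label the site $0$, and label two consecutive neighbors ${\bf a}_1,{\bf a}_2$, in one of twelve ways. The labeling extends uniquely, triangle by triangle, to the smallest hexagonal patch of $\Lambda$ containing the disk $|\lambda|\le R$, since the patch is simply connected. We call the result a {\it chart}, with positions ${\bf x}_\lambda$ and heights $f_\lambda$.

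Each bond of a chart has $|\sigma|\le\sqrt{c_0}/\gamma R^3$. Adding up errors along chains of $O(R)$ triangles shows that the ${\bf x}_\lambda$ lie within $C\sqrt{c_0}/\gamma R$ of a congruent copy of the patch. Distinct labels therefore mark distinct particles, and
\begin{equation}
\sigma_\lambda\equiv|{\bf x}_\lambda-{\bf x}_0|^2-|\lambda|^2\quad\mbox{obeys}\quad|\sigma_\lambda|\le1/\gamma.
\end{equation}

For a function $F$ of a chart, let $R\ge1$ be the smallest radius containing the labels it uses. Let $\av F$ be $1/12$ of its sum over all charts at the $R$-regular sites of one cell. We write $O_R(Z)$ for a quantity bounded by $CR^CZ$, and $O_\lambda$ when $R=|\lambda|$. The sum $\av F$ is invariant under the point group of $\Lambda$. It is also almost translation invariant:

\medskip
\noindent{\it Shifting rule.} Enlarging the radius to $R$, or translating the labels by a vector of length at most $R$, changes $\av F$ by $O_R(D\sup|F|)$.
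\medskip

\noindent Indeed, moving the origin of a chart is an injective operation which takes charts at $2R$-regular sites to charts at $R$-regular sites. Each of these families contains $12N-O_R(D)$ charts.

Functions such as $\E$, $X$, $p$, $\beta$ and $\bar f$ are evaluated on the heights of the base triangle $(0,{\bf a}_1,{\bf a}_2)$. Let $\bar\sigma$ be the mean of $\sigma$ over its sides. Departures from three-sublattice order are measured by
\begin{equation}
G=\av{(f_0-f_{{\bf a}_1+{\bf a}_2})^2}.
\end{equation}
Let $F$ be an even function with $F(0)=0$ and $|F''|\le M$ on $[-2\epsilon,2\epsilon]$. Let $\bar F$ be its mean over the three height differences of the base triangle. Appendix B shows that
\begin{align}
\av{\sigma_\lambda}&=|\lambda|^2Y+O_\lambda(D/\gamma),\qquad\av{\sigma_\lambda^2}=O_\lambda(D/\gamma^2),\label{av0}\\
\av{F(f_0-f_\lambda)}&=\chi_\lambda\av{\bar F}+M\,O_\lambda(G+\epsilon^2D),\label{av1}\\
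\av{\sigma_\lambda F(f_0-f_\lambda)}&=\chi_\lambda|\lambda|^2\av{\bar\sigma\bar F}+\frac M\gamma\,O_\lambda\big(\epsilon\sqrt{GD}+\epsilon^2D\big).\label{av2}
\end{align}
These hold for any periodic height field bounded by $\epsilon$. All the errors vanish on three-sublattice states of unit spacing, whatever their amplitude and phase.

\subsection{Cost of in-plane disorder}

For a function $g$ of squared distance, define the linear functional
\begin{equation}
\Delta[g]=\sum_{\rm pairs}g(|{\bf x}_i-{\bf x}_j|^2)-\frac12\sum_{\lambda\ne0}\big[Ng(|\lambda|^2)+Y|\lambda|^2g'(|\lambda|^2)\big].
\end{equation}
We need the auxiliary planar estimate
\begin{equation}
\Delta[\Phi]\ge cD/\gamma. \label{plane}
\end{equation}
Related rigidity estimates for Coulomb charges appear in Ref.~\cite{MS}. We extract it from the narrow Gaussians in (\ref{CM}), which were used to prove uniqueness in Ref.~\cite{FP}.

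If $g\ge0$ is convex, its tangent line and (\ref{av0}) give
\begin{equation}
\av{g(|\lambda|^2+\sigma_\lambda)}\ge Ng+Y|\lambda|^2g'-C|\lambda|^C\big(g+|g'|/\gamma\big)D, \label{tan}
\end{equation}
with $g,g'$ on the right evaluated at $|\lambda|^2$. Take $g_\alpha(s)=e^{-\alpha(s-1)}$ with $\gamma\le\alpha\le4\gamma$. Appendix A shows that, for large $\gamma$,
\begin{equation}
\sum_{\rm bonds}g_\alpha-3N+3\alpha Y\ge cD. \label{vor}
\end{equation}
This accounts for the bonds and for the first shell in $\Delta[g_\alpha]$. The remaining pairs contribute at least $\frac12\sum_{|\lambda|>1}\av{g_\alpha(|\lambda|^2+\sigma_\lambda)}$. By (\ref{tan}) they cover the other shells with a loss of at most $Ce^{-\gamma}D$. Thus $\Delta[g_\alpha]\ge cD$ once $\gamma$ exceeds a constant depending on $\rho_0$. This fixes $\gamma$ in (A). By (\ref{std}), the part of $\nu$ in $[\gamma,4\gamma]$ contributes at least $cD/\gamma$ to $\Delta[\Phi]$.

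In (B), we apply (\ref{tan}) in every shell to the rest of $\Phi$. By (\ref{yuk}) the loss is $O(e^{-c\kappa}D)$, and (\ref{plane}) follows.

In (A) we use universal optimality \cite{OAI}, as stated for periodic sets in Ref.~\cite{FP}: for every $\alpha>0$, the energy per particle of a periodic planar set with pair potential $e^{-\alpha\rho^2}$ is at least that of the triangular lattice of the same density. The pair sum is thus at least $\frac N2\sum_{\lambda\neq0}\exp[-\alpha(1+Y/N)|\lambda|^2]$. Convexity in $Y$ gives $\Delta[e^{-\alpha s}]\ge0$ for every $\alpha$, and (\ref{plane}) follows again.

\subsection{Cost of modulating the buckling pattern}

The harmonic pair energy of a height field differs from its three-sublattice approximation by the quadratic form
\begin{equation}
\Xi[f]=-\frac14\sum_{\lambda\neq0}w_\lambda\big[\av{(f_0-f_\lambda)^2}-\chi_\lambda\av{(f_0-f_{{\bf a}_1})^2}\big].
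\end{equation}
By (\ref{av1}), every field satisfies
\begin{equation}
|\Xi[f]|\le C\big(G[f]+D\max f^2\big). \label{Xiup}
\end{equation}
The form $\Xi$ need not be positive. We show that nevertheless
\begin{equation}
\av{\E-\E_*}+\Xi[f]\ge\av X+cG-C\epsilon^2D. \label{mod}
\end{equation}

The first step is to carry (\ref{soft}) over to a lattice with defects. For every field bounded by $2\epsilon$,
\begin{equation}
\Xi[f]\ge-\tfrac12(1-3c_1)r_c\av{\bar f^2}-C\epsilon^2D. \label{Xilow}
\end{equation}
In (B) this is immediate. Nearest neighbors drop out of $\Xi$, so the constant in (\ref{Xiup}) is $o(1)$. Also $f_0-f_{{\bf a}_1+{\bf a}_2}$ is three times the difference of $\bar f$ on two adjacent triangles, so $G\le36\av{\bar f^2}+C\epsilon^2D$.

In (A), the function $\omega-c_1r_cS/3$ is smooth and nonnegative, and its only zeros are nondegenerate. It is therefore a finite sum of squares of smooth periodic functions. To see this, use the Morse lemma near the corners, a square root elsewhere, and a partition of unity made of squares. Let $q_n(\lambda)$ be the Fourier coefficients of these functions, which decay faster than every power.

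In each chart, form the nonnegative number $\sum_n|\sum_\lambda q_n(\lambda)f_\lambda|^2$, keeping only those $\lambda$ for which the origin is $\max(1,|\lambda|)$-regular. Sum over charts and expand. The shifting rule replaces each $\av{f_\lambda f_{\lambda'}}$ by $\av{f_0f_{\lambda-\lambda'}}$, with total error $O(\epsilon^2D)$. To this accuracy, $S$ produces $9\av{\bar f^2}$ and $\omega$ produces
\begin{equation}
r_c\av{f_0^2}-\tfrac12\sum_\lambda w_\lambda\av{(f_0-f_\lambda)^2}=2\Xi+r_c\av{\bar f^2}+O(\epsilon^2D).
\end{equation}
Here we used (\ref{rc}) and $\av{\bar f^2}=\av{f_0^2}-\frac13\av{(f_0-f_{{\bf a}_1})^2}+O(\epsilon^2D)$. This proves (\ref{Xilow}).

Now let $\tau\le\tau_0$. At each 1-regular site, let $\tilde f$ be the value of $b\beta$ on one adjoining triangle, chosen periodically. Set $\tilde f=0$ elsewhere. Put $f'=f-\tilde f$ and $n=\bar f-b\beta$. The values of $b\beta$ on nearby triangles differ by at most $C\eta$ times the differences between their heights of equal color. With (\ref{same}) of Appendix B, this gives
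\begin{equation}
|\tilde f|\le C\eta\epsilon,\qquad G[\tilde f]+\av{(\bar f'-n)^2}\le C\eta^2G+C\eta^2\epsilon^2D.
\end{equation}
The difference $\Xi[f]-\Xi[f']$ is a quarter of the difference of the values of $\Xi$ on the two fields $\eta^{1/2}(f+f')\pm\eta^{-1/2}\tilde f$. By (\ref{Xiup}), it is at most $C\eta(G+\epsilon^2D)$ in magnitude. We apply (\ref{Xilow}) to $f'$, and use $\bar f'^2\le(1+c_1)n^2+C(\bar f'-n)^2$, to find
\begin{equation}
\Xi[f]\ge-\tfrac12(1-2c_1)r_c\av{n^2}-C\eta G-C\epsilon^2D. \label{Xin}
\end{equation}

Two adjacent triangles $T,T'$ share two heights. The difference $z$ of their other heights thus obeys $|z|\le3|n_T-n_{T'}|+3\eta|z|$. For $\eta\le1/6$ this gives $G\le144\av{n^2}+C\epsilon^2D$. Adding (\ref{Xin}) to $\av{\E-\E_*}=\av X+\frac12(1-c_1)r_c\av{n^2}$ leaves a surplus $\frac12c_1r_c\av{n^2}$, and (\ref{mod}) follows if $\eta$ is small. The constants are thus chosen in the order $\ell$, $\tau_0$, and finally $b$ or $\kappa$.

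It remains to treat (B) with $\tau\ge\tau_0$. No two minimizers agree in two entries. If the triples on $T$ and $T'$ are both within $cb$ of a minimizer, it must therefore be the same one. Otherwise, $|z|\le{\rm dist}_T+{\rm dist}_{T'}+Cb$ with one of the distances exceeding $cb$. In either case $|z|\le C({\rm dist}_T+{\rm dist}_{T'})$, and (\ref{Xfar}) gives $G\le C\av X+C\epsilon^2D$. Since $\E-\E_*=2X$ and $\Xi=o(1)(G+\epsilon^2D)$, we again obtain (\ref{mod}).

\subsection{The lower bound}

By (\ref{CM}), $\Phi$ is log-convex, so $|\Phi'|/\Phi$ decreases. It is at most $C\gamma$ for $s\ge\rho_0^2$. With a suitable $\theta=C\gamma\epsilon^2=o(1)$, we therefore have
\begin{equation}
\Phi(s+z^2)=(1-\theta)\Phi(s)+B(s,z),\qquad B\ge0\quad\mbox{for }s\ge\rho_0^2,\ |z|\le2\epsilon.
\end{equation}
The first term contributes $(1-\theta)(\Delta[\Phi]+N\E_0+Y\E_0')$ to $E$. Since $B\ge0$, we may discard the pairs that are not labeled by a chart. The second term then contributes at least $\frac12\sum_{\lambda\neq0}\av{B(|\lambda|^2+\sigma_\lambda,f_0-f_\lambda)}$.

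We expand to first order in $\sigma_\lambda$. By (\ref{std}), $|\partial_s^2B|\le C\theta\gamma k_\lambda$, so the remainders add up to $O(\theta D/\gamma)$. Write $B=\theta\Phi(s)+[\Phi(s+z^2)-\Phi(s)]$. There are three contributions.
\begin{itemize}
\item By (\ref{av0}), the term $\theta\Phi$ gives $\theta(N\E_0+Y\E_0')+O(\theta D/\gamma)$.
\item At zeroth order in $\sigma_\lambda$, the bracket is $-w_\lambda z^2/2$ plus a function with $M\le C\theta k_\lambda$. By (\ref{av1}) and the definition of $\Xi$, it gives the pair part of $\av{\E-\E_0}$, plus $\Xi$, plus $\theta\,O(G+\epsilon^2D)$.
\item At first order, the bracket gives $\sigma_\lambda[\Phi'(|\lambda|^2+z^2)-\Phi'(|\lambda|^2)]$, for which $M\le C\gamma k_\lambda$. By (\ref{av2}) and (\ref{p}), the sum is $\av{\bar\sigma p}+O(\epsilon\sqrt{GD}+\epsilon^2D)$.
\end{itemize}
Each of these errors is at most $C\sqrt\theta\,(G+D/\gamma)$.

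The wall energy is at least the wall part of $\av\E$, since a particle occupies a given vertex of the base triangle in at most twelve charts. Moreover $\av1\le N$, $\E_*\le\E_0$, and $Yp_*=\av{\bar\sigma}p_*+O(\epsilon^2D)$. Substitution in (\ref{H}) gives
\begin{equation}
\Omega+PA\ge(1-\theta)\Delta[\Phi]+\av{\E-\E_*}+\Xi+\av{\bar\sigma(p-p_*)}-C\sqrt\theta\,(G+D/\gamma).
\end{equation}
The coupling between strain and buckling is controlled by (\ref{pX}), (\ref{av0}) and the Cauchy--Schwarz inequality,
\begin{equation}
|\av{\bar\sigma(p-p_*)}|\le C\epsilon\sqrt{D\av X}\le C\sqrt\theta\,\big(D/\gamma+\av X\big).
\end{equation}
Using (\ref{plane}) and (\ref{mod}), we conclude that for small $\theta$
\begin{equation}
\Omega+PA\ \ge\ c\,\big(D/\gamma+G+\av X\big)\ \ge\ 0. \label{final}
\end{equation}

If $\Omega+PA=0$, no particle can have been removed in Section V\,A, and all three terms in (\ref{final}) vanish. Then $D=0$ makes the projection a perfect lattice, $G=0$ makes the height constant on each color, and $\av X=0$ makes the heights minimize $\E$. Conversely, these states give equality. This proves (i).

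\subsection{Harmonic walls}

Some anharmonicity of the walls is necessary, even though $r_c$ does not depend on it. Take Yukawa particles with $V=rf^2/2$, and give $\mu$ and $P$ the values belonging to the flat layer. As $\kappa\to\infty$, Eq.~(\ref{yuk}) gives $r_c\to9$, $\mu\to3/2$ and $P\to\sqrt3$.

Consider a staggered square bilayer with all nearest neighbor distances equal to one. It has area $1/2$ per particle and heights $\pm1/\sqrt8$, and its pair energy tends to zero. Hence
\begin{equation}
\frac{\Omega+PA}N\to\frac r{16}+\frac{\sqrt3}2-\frac32,
\end{equation}
which is negative for $r<24-8\sqrt3\approx1.127\,r_c$. For large $\kappa a$, the flat layer thus ceases to be the ground state while its height modes are still stable.

\section{Experimental Consequences}

In regime (B), the layer buckles at the plate separation
\begin{equation}
h_c=\frac2\kappa\ln\frac{2V_0\kappa^2}{r_c}.
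\end{equation}
For $h>h_c$, one third of the particles move toward one plate and the others form a honeycomb closer to the second plate. As $\kappa a\to\infty$, the two sublayers are a distance $z_0=d/\kappa$ apart, where $d$ solves (\ref{step}) with $r/r_c=e^{-\kappa(h-h_c)/2}$. Near threshold, $z_0\simeq3[(h-h_c)/\kappa]^{1/2}$. An additional hard constraint $|f_i|<h/2$ changes nothing, provided these heights fit in the gap.

Reference~\cite{CN} selected instead the phases with $\cos6\phi=-1$, which give three sublayers. The difference comes from the uniform displacement $m$, which was omitted there. By (\ref{L}), it replaces the sixth order wall coefficient $v$ by $v-8u^2/r$ in the phase locking term, $u$ being the quartic coefficient. For exponential walls $v_0-8u_0^2=1/720-1/72$, so the sign is reversed.

Diffraction distinguishes the two patterns. At in-plane wavevector $\pm{\bf k}_0$ and normal wavevector $k_z$, the normalized intensity is $|\frac13\sum_je^{\pm2\pi ij/3}e^{ik_zf_j}|^2$. For two sublayers and for the pattern $(f,0,-f)$ it equals, respectively,
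\begin{equation}
\tfrac49\sin^2(k_zz_0/2)\qquad\mbox{and}\qquad\tfrac19\big[1+2\cos(k_zf\pm2\pi/3)\big]^2.
\end{equation}
The six superlattice spots are equally bright in the first case and alternate in the second.

Unequally charged plates are also covered, since $V_1e^{\kappa f}+V_2e^{-\kappa f}$ is a shifted hyperbolic cosine. Within this model they displace the layer without producing a cubic term.

\section{Summary}

For steep walls, and for the Chou--Nelson model with strong screening, we have found the ground state of a confined layer among all periodic three dimensional configurations. The flat triangular crystal survives exactly down to the curvature $r_c$ of Eq.~(\ref{rc}). It then buckles continuously into a $\sqrt3\times\sqrt3$ state whose projection is still a perfect triangular lattice. Stripes, $2\times2$ patterns, bilayers and defective states all have higher $\Omega/A$.

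Regime (B) relies on no outside optimality theorem. Regime (A) uses Baernstein's theorem and the computer assisted preprint \cite{OAI}. We have not computed the thresholds on $b$, $\tau$ and $\kappa a$. For weak screening with $b=1/\kappa$, only the linear result of Section III applies. Gravity and thermal fluctuations are not treated. The sixfold degeneracy found here agrees with the clock model symmetry proposed in Refs.~\cite{CN,PSMF}, but we have not proved the associated critical behavior.

\appendix
\section{Voronoi Cell Inequality}

We derive (\ref{vor}) by the polygon method of Fejes T\'oth \cite{FT}. Let cell $i$ have $n_i$ sides. Euler's formula on the torus gives $\sum_i(n_i-6)\le0$, and $Y=\sum_i({\cal A}_i-1)$. The left side of (\ref{vor}) is therefore at least $\sum_iH_i$, where
\begin{equation}
H_i=\frac12\sum_{j=1}^{n_i}e^{-\alpha\sigma_j}-3+3\alpha Z_i,\qquad Z_i={\cal A}_i-1+\frac{n_i-6}{30}\ge{\cal A}_i-1.1.
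\end{equation}
It suffices to show that $H_i\ge c\delta_i$.

At a good site, ${\cal A}_i$ is a smooth function of the $\sigma_j$ and $\vartheta_j$, with $\sum_j\vartheta_j=0$. Symmetry and scaling give
\begin{equation}
{\cal A}_i=1+\tfrac16\textstyle\sum_j\sigma_j+O\big(\sum_j\sigma_j^2+\sum_j\vartheta_j^2\big). \label{area}
\end{equation}
When all $\sigma_j=0$, the area is $\sum_j\tan(\pi/6+\vartheta_j/2)/2\sqrt3$, which is uniformly convex. For small $\eta_0$ the remainder in (\ref{area}) is thus at least $c\sum\vartheta_j^2-C\sum\sigma_j^2$, and
\begin{equation}
H_i\ge\sum_j\Big[\tfrac12(e^{-\alpha\sigma_j}-1+\alpha\sigma_j)-C\alpha\sigma_j^2+c\alpha\vartheta_j^2\Big].
\end{equation}
With $x=\alpha\sigma_j$, we have $e^{-x}-1+x\ge\frac13\min(x^2,|x|)$, while $\alpha\sigma_j^2\le\max(\eta_0,1/\alpha)\min(x^2,|x|)$. Hence $H_i\ge c\delta_i$ for small $\eta_0$ and large $\gamma$.

Now let the site not be good, and fix a small $\zeta\le1/500$. If some $\sigma_j<-\zeta$, the term $e^{\alpha\zeta}/2$ gives $H_i\ge\alpha(1+{\cal A}_i)$ for large $\gamma$.

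Otherwise the cell contains a disk of radius $\sqrt{1-\zeta}/2$ about the site. Among $n$-gons containing a disk, the regular circumscribed one uniquely has least area. Thus ${\cal A}_i\ge(1-\zeta)Q_{n_i}$, where $Q_n=n\tan(\pi/n)/2\sqrt3\le3/2$. For $n=3,4,5,7,8$, $Q_n$ is at least $1.5$, $1.154$, $1.048$, $0.973$, $0.956$ respectively, and $Q_n>\pi/2\sqrt3>0.906$ always. So $Q_n+(n-6)/30\ge1.005$ for $n\neq6$, and then $Z_i\ge\zeta$.

If $n_i=6$ and ${\cal A}_i\le1+\zeta$, compactness forces the cell to approach a regular hexagon centered on the site as $\zeta\to0$. The neighbors are the mirror images of the site in the sides, so for small $\zeta$ the site would be good. Hence $Z_i\ge\zeta$ in this case too. We conclude that $Z_i\ge\max(\zeta,{\cal A}_i-1.1)\ge c(1+{\cal A}_i)$, and again $H_i\ge c\delta_i$ for large $\gamma$.

\section{Sums over Charts}

Two labels of the same color, within radius $R$, are joined by $O(R)$ second neighbor steps. The shifting rule and the Cauchy--Schwarz inequality give
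\begin{equation}
\av{(f_\lambda-f_{\lambda'})^2}=O_R(G+\epsilon^2D),\qquad\lambda-\lambda'\in\Lambda'. \label{same}
\end{equation}
At a 1-regular site $\gamma^2\sigma_j^2\le\delta_i$, so every bond of a chart has $\av{\sigma^2}=O_R(D/\gamma^2)$.

\medskip\noindent{\it Derivation of (\ref{av0}).} At a good site the remainder in (\ref{area}) is $O(\delta_i/\gamma)$. At every site $|{\cal A}_i-1|\le C(1+\delta_i)/\gamma$, and only $O(D)$ sites fail to be 1-regular. Summing over sites gives $Y=\av{\sigma_{{\bf a}_1}}+O(D/\gamma)$.

Join $0$ to $\lambda$ by a chain of $O(|\lambda|)$ triangles. The lengths of its bonds $l$ determine $\sigma_\lambda$ smoothly, with derivatives bounded by powers of $|\lambda|$. Thus
\begin{equation}
\sigma_\lambda=\sum_lc_l\sigma_l+O_\lambda\Big(\sum_l\sigma_l^2\Big),\qquad\sum_l|c_l|=O_\lambda(1),\qquad\sum_lc_l=|\lambda|^2. \label{chain}
\end{equation}
The last identity comes from a uniform dilation. Shifting each bond to the origin proves (\ref{av0}).

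\medskip\noindent{\it Derivation of (\ref{av1}).} For $\lambda\in\Lambda'$, use $|F(z)|\le Mz^2/2$ and (\ref{same}). Otherwise let ${\bf a}$ be a unit lattice vector with the color of $\lambda$. For $\xi\in\Lambda'$ define
\begin{equation}
J(\xi)=\av{F(f_0-f_{{\bf a}+\xi})}-\av{F(f_0-f_{\bf a})}.
\end{equation}
By the shifting rule, $J(\xi+\xi')-J(\xi)-J(\xi')$ equals
\begin{equation}
\av{F(f_{-\xi}-f_{{\bf a}+\xi'})-F(f_{-\xi}-f_{\bf a})-F(f_0-f_{{\bf a}+\xi'})+F(f_0-f_{\bf a})}
\end{equation}
up to $O_R(M\epsilon^2D)$, where $R=1+|\xi|+|\xi'|$. This mixed difference is at most $M\av{|f_{-\xi}-f_0|\,|f_{{\bf a}+\xi'}-f_{\bf a}|}$ in magnitude. By (\ref{same}), $J$ is additive up to $M\,O_R(G+\epsilon^2D)$.

Let ${\sf R}$ be the rotation by $120^\circ$, which preserves colors. The three vectors ${\sf R}^k\lambda-{\bf a}$ share one value of $J$, and the three vectors ${\sf R}^k{\bf a}-{\bf a}$ have $J=0$. Both triples sum to $-3{\bf a}$. Therefore $3J(\lambda-{\bf a})=M\,O_\lambda(G+\epsilon^2D)$. Since $\av{F(f_0-f_{\bf a})}=\av{\bar F}+O(M\epsilon^2D)$, this is (\ref{av1}).

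\medskip\noindent{\it Derivation of (\ref{av2}).} Write $\simeq$ for equality up to the error in (\ref{av2}). We have $|F'|\le2M\epsilon$ and $|F|\le2M\epsilon^2$. By (\ref{same}) and the Cauchy--Schwarz inequality, a height inside $\av{\sigma F}$ may be replaced, to this accuracy, by another of the same color. For $\lambda\in\Lambda'$ this gives $\av{\sigma_\lambda F}\simeq0$.

For $\lambda\notin\Lambda'$, insert (\ref{chain}). In the term for bond $l$, replace $f_0$ and $f_\lambda$ by the heights of the same colors on a triangle containing $l$, and shift that triangle to the origin. Number its vertices 1, 2, 3. Each term becomes $c_l$ times one of
\begin{equation}
I_\parallel=\av{\sigma_{12}F(f_1-f_2)},\qquad I_\perp=\av{\sigma_{13}F(f_1-f_2)}.
\end{equation}

These two sums agree because the triangulation lies in a plane. The angle of the triangle at vertex 3 is
\begin{equation}
\frac\pi3+\frac{2\sigma_{12}-\sigma_{13}-\sigma_{23}}{2\sqrt3}+O(\sigma^2).
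\end{equation}
The six angles at that vertex add up to $2\pi$, so their linear terms add up to $O(\sum\sigma^2)$. Multiply this relation by $F(f_1-f_2)$ and sum over charts. All six triangles carry the same two colors on their outer edges, so $F$ may be evaluated on each triangle's own outer edge. The result is $12(I_\parallel-I_\perp)\simeq0$. Hence
\begin{equation}
\av{\sigma_\lambda F(f_0-f_\lambda)}\simeq|\lambda|^2I_\parallel\simeq|\lambda|^2\,\frac{I_\parallel+2I_\perp}3\simeq|\lambda|^2\av{\bar\sigma\bar F},
\end{equation}
which is (\ref{av2}).

\end{document}
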